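# Sharp asymptotics of Landau clusters outside a compact obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet Landau Hamiltonian outside a compact planar set. We prove that the capacity law of Pushnitski and Rozenblum holds in every Landau level for every compact set of positive capacity. For connected obstacles we replace this $n$-th root law by an asymptotic equivalent with an explicit constant, which involves the variance of the equilibrium measure. In the lowest level this requires no regularity, and the same expression is an asymptotic lower bound for all obstacles. In higher levels it holds under mild geometric conditions, outside a discrete set of field strengths.

## 1. Introduction

Let $B>0$, $b=B/2$, $A=b(-x_2,x_1)$, and $X_0=-(\nabla-iA)^2$ in $L^2(\mathbb R^2)=L^2(\mathbb C)$. The spectrum of $X_0$ consists of the Landau levels $\Lambda_q=(2q+1)B$, $q\ge0$, with eigenspaces $\mathcal L_q$ and eigenprojections $P_q$.

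For compact $K\subset\mathbb C$, let $X(K^c)$ be the Dirichlet realization in $\mathbb C\setminus K$. Let $\lambda_1^q\ge\lambda_2^q\ge\cdots$ be its eigenvalues in $(\Lambda_q,\Lambda_{q+1})$. Write $\Omega$ for the unbounded component of $\mathbb C\setminus K$, and put $\hat K=\mathbb C\setminus\Omega$.

We assume throughout that the logarithmic capacity $c=\operatorname{Cap}K$ is positive; otherwise $X(K^c)=X_0$. Let $\omega$ be the equilibrium measure of $K$, and let
$$V=\int|z|^2d\omega-\Big|\int z\,d\omega\Big|^2 .$$

### Previous results

Building on [RW, MR, FP], Pushnitski and Rozenblum [PR] proved
$$b(\operatorname{Cap}_-\hat K)^2\le\liminf_n\,[n!(\lambda^q_n-\Lambda_q)]^{1/n}\le\limsup_n\,[n!(\lambda^q_n-\Lambda_q)]^{1/n}\le bc^2. \tag{1.1}$$
Here $\operatorname{Cap}_-$ is the supremum of the capacities of Lipschitz domains contained in the set. They also obtained the limit $bc^2$ for $C^\infty$ curves. For $q=0$ they noted a better lower bound, which still vanishes when $\hat K$ has zero area.

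Later work treats Neumann and Robin conditions [Pe, GKP], $\delta$-interactions [BEHL], and Dirac operators [BM, BBM]. These papers also give asymptotics at $n$-th root precision, under regularity assumptions. To my knowledge (1.1) has not been improved for general $K$, and an asymptotic equivalent has been available only under rotational symmetry, where variables separate.

### New results

**Theorem 1.** For every compact $K$ with $c>0$ and every $q\ge0$, the $q$-th cluster is infinite and
$$\lim_{n\to\infty}[n!(\lambda_n^q-\Lambda_q)]^{1/n}=\frac B2(\operatorname{Cap}K)^2 .$$

This covers, for example, non-polar Cantor sets and all non-smooth arcs. For the finer results, put
$$\tau_n^q=\frac{2B}{q!}\,e^{-bV}\,n^{2q+1}\,\frac{(bc^2)^{n-q}}{n!}.$$
At this precision the numbering of the eigenvalues matters. In the lowest level it is fixed by the integer $\sigma=\nu(3B-0)\ge0$, where $\nu$ is the Birman–Schwinger index defined in Section 2.

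**Theorem 2.** For every compact $K$ with $c>0$,
$$\liminf_{n\to\infty}\frac{\lambda^0_{n+1-\sigma}-B}{\tau_n^0}\ge1.$$
If $\hat K$ is connected, the ratio tends to $1$:
$$\lambda^0_{n+1-\sigma}-B\sim 2B\,e^{-BV/2}\,\frac{(Bc^2/2)^n}{(n-1)!}.$$

For higher levels we use the Rellich property:

**(R)** For some open disc $\Delta\supset K$, the embedding $H^1(\Delta\cap\Omega)\subset L^2(\Delta\cap\Omega)$ is compact.

It holds, for example, if $\partial\Omega$ is a Lipschitz Jordan curve or a quasicircle.

**Theorem 3.** Let $q\ge1$, let $\hat K$ be connected, and assume (R).

(a) For every $B>0$, $\ \lambda^q_n-\Lambda_q=n^{O(1)}(bc^2)^n/n!$.

(b) Suppose that $\hat K$ has positive area. There is a set $Z_q(K)\subset(0,\infty)$, finite in every bounded interval, such that for each $B\notin Z_q(K)$ there is an integer $\ell$ with
$$\lambda^q_{n+\ell}-\Lambda_q\sim\tau_n^q .$$

No asymptotic equivalent is claimed for disconnected $\hat K$ or for $B\in Z_q(K)$.

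**Corollary.** For fixed $B$ and connected $\hat K$, the asymptotics of the lowest cluster determines $c$ and $V$. In particular it determines whether $\hat K$ is a disc.

*Proof.* With $\ell=1-\sigma$, Theorem 2 gives
$$n!(\lambda_n^0-B)\sim2Be^{-bV}n^{1+\ell}(bc^2)^{n-\ell}.$$
This determines $c$, then $\ell$, then $V$. If $cw+c_0+c_1/w+\cdots$ is the exterior conformal map, then $V=c^2+\sum_{k\ge1}|c_k|^2$. Hence $V=c^2$ exactly for discs. ∎

**Conventions.** After a magnetic translation we assume $\int z\,d\omega=0$. The letter $C$ denotes constants independent of $n$, and $\mathcal P_n$ is the space of polynomials of degree at most $n$. Basic potential theory is used as in [Ra].

## 2. Reduction to a form on $\mathcal L_q$

The reduction in [PR] has relative error $\varepsilon$ and an index shift that depends on $\varepsilon$. We need a fixed shift, and obtain it from the Birman–Schwinger principle.

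Let $\mathcal F$ be the Fock space of entire functions with norm $\|f\|_{\mathcal F}^2=\int|f|^2e^{-b|z|^2}$. Thus $\|z^n\|^2_{\mathcal F}=\pi n!/b^{n+1}$. With $\partial_b=\partial-b\bar z$, the map
$$U_qf=(q!\,b^q)^{-1/2}e^{-b|z|^2/2}\,\partial_b^qf$$
is unitary from $\mathcal F$ onto $\mathcal L_q$ (see [PR, §4.2]).

Let $\mathcal H$ be the form domain of $X_0$, with norm $\|X_0^{1/2}u\|$. Let $\mathcal H_0$ be the closure of $C_0^\infty(K^c)$ in $\mathcal H$. The annihilator of $\mathcal H_0$ is
$$\mathcal X=\{\varphi\in H^{-1}(\mathbb R^2):\operatorname{supp}\varphi\subset K\},\qquad\|\varphi\|^2=\langle X_0^{-1}\varphi,\varphi\rangle .$$
This norm is equivalent on $\mathcal X$ to the $H^{-1}$ norm. Define
$$\mathfrak a[\varphi]=\|P_q\varphi\|_{L^2}^2\quad\text{on }\mathcal X,\qquad\mathcal E[u]=\operatorname{dist}_{\mathcal H}(u,\mathcal H_0)^2\quad\text{on }\mathcal L_q .$$
By duality,
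$$\mathcal E[u]^{1/2}=\sup\{|\langle\varphi,u\rangle|:\varphi\in\mathcal X,\ \|\varphi\|\le1\}.\tag{2.1}$$

The map $X_0^{-1}:\mathcal X\to L^2$ is compact. Indeed, for $\chi\in C_0^\infty$ the operator $\chi X_0^{-1}:L^2\to H^1$ is compact by local elliptic regularity, and we take adjoints. Hence $\mathfrak a$ is compact. By (2.1), $\mathfrak a$ and $\mathcal E$ have the same positive eigenvalues
$$\mu_0\ge\mu_1\ge\cdots .$$
Section 3 shows that there are infinitely many. Put $N(s)=\#\{n:\mu_n>s\}$.

For real $\lambda\notin\operatorname{spec}X_0$, define on $\mathcal X$
$$\mathfrak m_\lambda[\varphi]=\langle(X_0-\lambda)^{-1}\varphi,\varphi\rangle .$$
The difference $\mathfrak m_\lambda[\varphi]-\|\varphi\|^2$ is bounded by $C\|X_0^{-1}\varphi\|_{L^2}^2$, so it is a compact form. Let $\nu(\lambda)<\infty$ be the number of negative eigenvalues of $\mathfrak m_\lambda$.

The map $\varphi\mapsto(X_0-\lambda)^{-1}\varphi$ identifies the null space of $\mathfrak m_\lambda$ with $\ker(X(K^c)-\lambda)$. In each gap, $\mathfrak m_\lambda$ is continuous and strictly increasing in $\lambda$. Therefore
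$$\#\{j:\lambda_j^q>\lambda\}=\nu(\lambda)-\nu(\Lambda_{q+1}-0),\qquad\Lambda_q<\lambda<\Lambda_{q+1}.\tag{2.2}$$

Write $\mathfrak m_{\Lambda_q+s}=\mathfrak e_s-s^{-1}\mathfrak a$. The form $\mathfrak e_s$ extends norm-continuously to $s=0$, and $\mathfrak e_0-\|\cdot\|^2$ is compact. Put $\mathcal N=\ker\mathfrak a$.

**Lemma 4.** Suppose that $\mathfrak a$ has infinite rank.

(a) There is $k$ such that $\frac12\mu_{n+k}\le\lambda_n^q-\Lambda_q\le2\mu_{n-k}$ for large $n$.

(b) Suppose that the restriction of $\mathfrak e_0$ to $\mathcal N$ is nondegenerate, with $\kappa$ negative eigenvalues. Then
$$\lambda^q_{n+\ell}-\Lambda_q\sim\mu_n,\qquad\ell=1+\kappa-\nu(\Lambda_{q+1}-0).$$
For $q=0$ this hypothesis always holds, and $\ell=1-\sigma$.

*Proof.* (a) On a fixed subspace of finite codimension, $\frac12\|\varphi\|^2\le\mathfrak e_s[\varphi]\le2\|\varphi\|^2$ for small $s$. Hence
$$N(2s)-C\le\nu(\Lambda_q+s)\le N(s/2)+C,$$
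and (2.2) gives the claim.

(b) The operator of $\mathfrak e_0|_{\mathcal N}$ is injective and of the form identity plus compact, so it is invertible. Completing the square gives a compact operator $T:\mathcal N^\perp\to\mathcal N$ with the following property. In the coordinates $\varphi=y+x+Tx$, where $y\in\mathcal N$ and $x\in\mathcal N^\perp$,
$$\mathfrak e_0[\varphi]=\mathfrak e_0[y]+\|x\|^2+\mathfrak k[x],\qquad\mathfrak a[\varphi]=\mathfrak a[x],$$
with $\mathfrak k$ compact.

Since $\mathfrak a$ has trivial kernel on $\mathcal N^\perp$, Ehrling's lemma gives $|\mathfrak k[x]|\le\eta\|x\|^2+C_\eta\mathfrak a[x]$ for every $\eta>0$. For small $s$, the form $\mathfrak m_{\Lambda_q+s}$ therefore lies between the two forms
$$\big(\mathfrak e_0[y]\pm\eta\|y\|^2\big)+(1\pm2\eta)\|x\|^2-(s^{-1}\mp C_\eta)\,\mathfrak a[x].$$
For small $\eta$ the first bracket has exactly $\kappa$ negative eigenvalues. Thus, for every $\varepsilon\in(0,1)$ and all small $s$,
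$$N((1+\varepsilon)s)+\kappa\le\nu(\Lambda_q+s)\le N((1-\varepsilon)s)+\kappa .$$
Now apply (2.2). If $q=0$ and $P_0\varphi=0$, then $\mathfrak e_0[\varphi]\ge\|\varphi\|^2$. This proves the last statement. ∎

## 3. Proof of Theorem 1

For $q\ge1$ the function $\partial_b^qf$ is not holomorphic, so its smallness on $K$ need not propagate. We use instead the Wronskian $W(f_0,\dots,f_q)$. It is holomorphic, and it is unchanged when its last row $(f_j^{(q)})$ is replaced by $(\partial_b^qf_j)$.

The next lemma is in the spirit of H. Cartan's work on Wronskians.

**Lemma 5.** There is $\alpha=\alpha(q)>0$ with the following property. Let $\mathcal B$ be a set of functions holomorphic near $\{|z|\le20\}$, whose derivatives of orders $0,\dots,q$ are bounded there by $1/(q+1)$. Suppose that
$$|W(f_0,\dots,f_q)|\le\eta<1\quad\text{on }|z|\le1$$
for all $f_j\in\mathcal B$. Then there is a space $E$ of dimension at most $q$ such that every $f\in\mathcal B$ is within $2\pi\eta^\alpha$ of $E$, uniformly on $|z|\le1$.

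*Proof.* All Wronskians of at most $q+1$ elements of $\mathcal B$ are bounded by $1$. We use two facts about a holomorphic $F$ with $|F|\le1$ on $|z|\le20$ and $m=\max_{|z|\le1}|F|$.

- By the three circles theorem, $|F|\le m^{1/2}$ on $|z|\le2$.
- By Cartan's minimum modulus theorem [Le, Ch. I, Thm 11], $|F|\ge m^{A_0}$ on some circle $|z|=\rho\in[1,2]$. Here $A_0\ge1$ is an absolute constant.

Put $L=4A_0+2$ and $\eta_k=\eta^{L^{k-q-1}}$. Let $w_0=1$, and let $w_k$ be the supremum of $|W(f_1,\dots,f_k)(z)|$ over $f_j\in\mathcal B$ and $|z|\le1$. Since $w_0>\eta_0$ and $w_{q+1}\le\eta_{q+1}$, some $k\le q$ satisfies
$$w_k>\eta_k,\qquad w_{k+1}\le\eta_k^L.$$

If $k=0$, take $E=\{0\}$. Otherwise choose $f_1,\dots,f_k\in\mathcal B$ and $\rho\in[1,2]$ such that $W=W(f_1,\dots,f_k)$ satisfies $|W|\ge\eta_k^{A_0}$ on $|z|=\rho$. Let $E$ be the span of $f_1,\dots,f_k$.

Given $f\in\mathcal B$, define holomorphic functions $a_i$ near this circle by
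$$f^{(j)}=\sum_ia_if_i^{(j)},\qquad 0\le j<k.$$
Differentiation gives
$$\sum_ia_i'f_i^{(j)}=0\quad(j<k-1),\qquad\sum_ia_i'f_i^{(k-1)}=\frac{W(f_1,\dots,f_k,f)}W .$$
By Cramer's rule, $|a_i'|\le\eta_k^{L/2-2A_0}=\eta_k$ on the circle. Hence $|f-\sum_ia_i(\rho)f_i|\le2\pi\eta_k$ on the circle, and also inside it by the maximum principle. Take $\alpha=L^{-q-1}$. ∎

By Ancona's theorem [An], $K$ contains compact sets that are regular for the Dirichlet problem and have capacity arbitrarily close to $c$. Fix such a set $K'$. Let $c'$ be its capacity and $\omega'$ its equilibrium measure. Its Green function $g'$ with pole at infinity, extended by zero, is continuous. Write $\|\cdot\|_{K'}$ for the supremum norm on $K'$.

For $\varepsilon>0$, the set $O_\varepsilon=\{g'<\varepsilon\}$ is a neighbourhood of $K'$. Every $p\in\mathcal P_m$ satisfies
$$\sup_{O_\varepsilon}|p|\le e^{\varepsilon m}\|p\|_{K'},\qquad\sup_{O_\varepsilon}|p|\le C_\varepsilon e^{\varepsilon m}\int|p|\,d\omega'.\tag{3.1}$$
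Indeed, $|p|e^{-mg'}$ is subharmonic in the exterior of $K'$, including infinity. It is therefore dominated by the harmonic function with boundary values $|p|$, whose value at infinity is $\int|p|d\omega'$. The maximum principle, with Harnack's inequality on $\{g'=\varepsilon\}$ for the second bound, gives (3.1).

**Lemma 6.** For every $\delta>0$ there is $d$ such that, for large $n$, any subspace $\mathcal V\subset\mathcal P_n$ on which
$$\int|\partial_b^qf|\,d\omega'\le e^{-\delta n}\|f\|_{K'}$$
has dimension at most $d$.

*Proof.* Choose $\varepsilon>0$ with $(2q+1)\varepsilon<\delta/2$ and $\varepsilon<\alpha\delta/2$. Cover $K'$ by discs $\Delta_i=\{|z-z_i|\le r\}$, $1\le i\le J$, with $r\le1$ and $\{|z-z_i|\le21r\}\subset O_\varepsilon$.

Let $f_0,\dots,f_q$ lie in the unit ball of $(\mathcal V,\|\cdot\|_{K'})$. By (3.1) and Cauchy's estimates, their derivatives up to order $q$ are at most $Ce^{\varepsilon n}$ on $K'$. Replacing the last row of their Wronskian $W$ as described above gives
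$$\int|W|\,d\omega'\le Ce^{(q\varepsilon-\delta)n}.$$
Since $W\in\mathcal P_{(q+1)n}$, (3.1) yields $|W|\le e^{-\delta n/2}$ on $O_\varepsilon$ for large $n$.

For each $i$, apply Lemma 5 to the functions $e^{-\varepsilon n}f(z_i+rz)/(q+1)!$, with $f$ in the unit ball of $\mathcal V$. On $\Delta_i$, this unit ball lies within $Ce^{(\varepsilon-\alpha\delta/2)n}<1/2$ of a space of dimension at most $q$.

Now $\mathcal V$ embeds isometrically in the $\ell^\infty$-sum of the spaces $C(\Delta_i\cap K')$. Its unit ball is within $1/2$ of a space of dimension at most $qJ$. If $\dim\mathcal V>qJ$, the Krein–Krasnoselskii–Milman theorem [Ka, Lemma IV.2.3] would give a unit vector of $\mathcal V$ at distance $1$ from that space. So $d=qJ$ works. ∎

*Proof of Theorem 1.* The measure $\omega'$ has finite energy, and the kernel of $(1-\Delta)^{-1}$ is positive with a logarithmic singularity. Hence the measures $\vartheta\omega'$ with $|\vartheta|\le1$ form a bounded subset of $\mathcal X$. By (2.1),
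$$\Big(\int|\partial_b^qf|\,d\omega'\Big)^2\le C\,\mathcal E[U_qf].$$

Let $K\subset\{|z|\le R\}$. For $f\in\mathcal P_n$,
$$|f(z)|\le\|f\|_{K'}e^{ng'(z)}\le\|f\|_{K'}\Big(\frac{|z|+R}{c'}\Big)^n.$$
Since $(|z|+R)^{2n}\le e^{\delta n}|z|^{2n}+C_\delta^n$, it follows that
$$\|f\|_{\mathcal F}^2\le Ce^{\delta n}\,n!\,(bc'^2)^{-n}\|f\|_{K'}^2 .$$

By the min–max principle, $\mathcal E[U_qf]\le\mu_{n-d}\|f\|_{\mathcal F}^2$ on a subspace of $\mathcal P_n$ of dimension at least $d+1$. (We set $\mu_j=0$ beyond the rank of $\mathcal E$.) By Lemma 6, this subspace contains an $f$ with $\int|\partial_b^qf|d\omega'>e^{-\delta n}\|f\|_{K'}$. Combining these inequalities gives
$$\mu_{n-d}\ge C^{-1}e^{-3\delta n}\,\frac{(bc'^2)^n}{n!}.$$

Thus the rank is infinite. Letting $\delta\to0$ and $c'\to c$ gives $\liminf(n!\mu_n)^{1/n}\ge bc^2$. Lemma 4(a) transfers this bound to $\lambda_n^q-\Lambda_q$. The upper bound is in (1.1). ∎

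## 4. The sharp lower bound in the lowest level

**Proposition 7.** For $q=0$ and every compact $K$ with $c>0$, $\ \liminf\mu_n/\tau_n^0\ge1$.

Step 2 below is related to the higher-order Suita inequality of [BZ]. The choice of weights by an ODE follows the idea of [Bl, GZ].

*Proof.* Let $g$ be the Green function of $\Omega$ with pole at infinity. Let $H$ be the bounded harmonic function in $\Omega$ with boundary values $b|z|^2$ quasi-everywhere. Then $H(\infty)=bV$. With $m=\int z^2d\omega$,
$$g(z)=\log(|z|/c)-\tfrac12\operatorname{Re}(m/z^2)+O(|z|^{-3}).\tag{4.1}$$
We use the $(n+1)$-dimensional trial space
$$f=E_np,\qquad p\in\mathcal P_n,\qquad E_n(z)=\exp\big(b^2\bar mz^2/(2n)\big).$$
It lies in $\mathcal F$ for large $n$, and $E_n\to1$ locally uniformly. All error terms below are uniform in $p$.

**Step 1: localization.** We have
$$\mathcal E[U_0f]=\inf\int\big(4|\bar\partial F|^2+B|F|^2\big)e^{-b|z|^2},$$
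where the infimum is over $F\in C_0^\infty$ equal to $f$ near $K$.

Fix $\varepsilon>0$. Choose $R$ and $\chi\in C_0^\infty(\{|z|<R\})$ with $0\le\chi\le1$, $\chi=1$ near $K$, and $|\nabla\chi|^2\le\varepsilon B$. For a large fixed $k$, the bounded superharmonic function $H+2kg-b|z|^2$ on $\Omega\cap\{|z|<R\}$ has nonnegative boundary values quasi-everywhere. It is therefore nonnegative.

Put $u=p-\chi F/E_n$. This function vanishes near $K$, equals $p$ for $|z|\ge R$, and satisfies
$$4\int_\Omega|\bar\partial u|^2e^{-H-2kg}\le(1+\varepsilon+o(1))\int\big(4|\bar\partial F|^2+B|F|^2\big)e^{-b|z|^2}.\tag{4.2}$$

**Step 2: a $\bar\partial$-inequality.** Locally, let $G$ be holomorphic with $\operatorname{Re}G=ng+H/2$, and put $v=ue^{-G}$. This defines $v$ up to a unimodular constant.

Away from the isolated critical points of $g$, use conformal coordinates $s=g$ and its local harmonic conjugate $\theta$. Put $n'=n-k>0$, $t=2n's$, and
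$$\alpha(s)=\frac{2n'}{1-e^{-t}},\qquad\beta(s)=\frac{2(t-1+e^{-t})}{(1-e^{-t})^2}.$$
Direct computation, together with $1+t\le e^t$, gives
$$\alpha'=-\alpha^2e^{-t},\qquad\beta'=2\alpha-2\alpha\beta e^{-t},\qquad0\le\beta\le2e^t.$$

The one-form $\Theta=\alpha|v|^2d\theta-\beta\operatorname{Im}(\bar v\,dv)$ is smooth and globally defined on $\Omega$. It vanishes near $\partial\Omega$. Put $x=v_s+iv_\theta$ and $y=-iv_\theta$. Then
$$\begin{aligned}\frac{d\Theta}{ds\wedge d\theta}&=\alpha'|v|^2+2\alpha\operatorname{Re}\big(\bar v(x+y)\big)-\beta'\operatorname{Re}(\bar vy)-2\beta\operatorname{Re}\big((\bar x+\bar y)y\big)\\&=2\operatorname{Re}\big(\bar x(\alpha v-\beta y)\big)-e^{-t}|\alpha v-\beta y|^2-\beta(2-\beta e^{-t})|y|^2\\&\le e^t|x|^2 .\end{aligned}$$
The integral of $e^t|x|^2ds\wedge d\theta$ over $\Omega$ is the left side of (4.2).

Fix $s_0$ so large that $\{g\ge s_0\}$ lies in $\{|z|>R\}$ and $e^{s+i\theta}$ is a conformal coordinate there. In that region $v$ is holomorphic and bounded, so
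$$v=\sum_{j\ge0}v_je^{-j(s+i\theta)}.$$
In particular, $\int_{g=s_0}\operatorname{Im}(\bar vv_\theta)\,d\theta\le0$. Let $M$ be the mean of $|v|^2$ over $\theta$ on $\{g=s_0\}$; it does not depend on $F$. Stokes' theorem on $\{g<s_0\}$, the bound $\alpha\ge2n'$, and (4.2) give
$$4\pi n'M\le(1+\varepsilon+o(1))\,\mathcal E[U_0f].\tag{4.3}$$

**Step 3: the Fock norm.** By Cauchy–Schwarz, $|v|^2\le M/(1-e^{-2(g-s_0)})$ for $g>s_0$. Hence, for a large fixed $\rho$,
$$|p|^2\le(1+\varepsilon)Me^{bV}e^{2ng}\quad\text{on }|z|\ge\rho.$$
By the maximum principle, $|p|^2\le C^nM$ on $|z|\le\rho$.

Put $\xi=b|z|^2/n$. By (4.1) and the choice of $E_n$, for $|z|\ge\rho$,
$$|E_n|^2e^{2ng}\le(|z|/c)^{2n}e^{r_n},\qquad r_n=C\big(|\xi-\xi^{-1}|+n|z|^{-3}\big).$$
Under the probability density proportional to $|z|^{2n}e^{-b|z|^2}$, the variable $n\xi$ has the Gamma distribution of shape $n+1$. We claim that the expectation of $e^{r_n}1_{|z|\ge\rho}$ tends to $1$.

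- On $\{|z|\ge\rho,\ \xi<1\}$ we have $r_n\le Cn$. The event $\{\xi<\xi_0\}$ has probability at most $(e\xi_0)^{n+1}$. It therefore contributes $o(1)$ if $\xi_0$ is small and fixed.
- On $\{\xi\ge\xi_0\}$ we have $r_n\le C(1+\xi)$. Every exponential moment of $\xi$ stays bounded as $n\to\infty$, and $r_n\to0$ in probability. Uniform integrability proves the claim.

Consequently
$$\|f\|_{\mathcal F}^2\le(1+\varepsilon+o(1))\,Me^{bV}c^{-2n}\,\frac{\pi n!}{b^{n+1}}.$$
With (4.3) and min–max, this gives $\liminf\mu_n/\tau_n^0\ge(1+\varepsilon)^{-2}$. Let $\varepsilon\to0$. ∎

## 5. Connected obstacles

We first record a variant of M. G. Krein's classical theorem on weak perturbations of compact operators. Let $(e_n)_{n\ge0}$ be the standard basis of $\ell^2$. Singular values $s_n$ are numbered from $0$.

**Lemma 8.** Let $D=\operatorname{diag}(d_n)$ with $d_n>0$ and $d_{n+1}/d_n\to0$. Let $R,Y$ be bounded invertible operators with $(R^*R-1)e_n\to0$ and $(YY^*-1)e_n\to0$. Then $s_n(RDY)\sim d_n$.

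*Proof.* Let $\Pi_n$ be the projection onto the span of $e_0,\dots,e_{n-1}$. In operator norm,
$$D(1-\Pi_n)=d_n(e_n\otimes e_n+o(1)),\qquad D^{-1}\Pi_{n+1}=d_n^{-1}(e_n\otimes e_n+o(1)).$$
The first formula gives
$$s_n\le\|RD(1-\Pi_n)Y\|\le d_n\big(\|Re_n\|\|Y^*e_n\|+o(1)\big).$$
On the $(n+1)$-dimensional space $Y^{-1}\operatorname{Ran}\Pi_{n+1}$, the operator $RDY$ has the left inverse $Y^{-1}D^{-1}\Pi_{n+1}R^{-1}$. Hence
$$s_n^{-1}\le d_n^{-1}\big(\|Y^{-1}e_n\|\|(R^*)^{-1}e_n\|+o(1)\big).$$
The hypotheses imply that all four vector norms tend to $1$. ∎

In Steps 1–4 we assume that $K=\hat K$ is connected, and that (R) holds if $q\ge1$. Let
$$\Psi(w)=cw+c_1w^{-1}+\cdots$$
map $\{|w|>1\}$ conformally onto $\Omega$. Its radial limits push normalized arc length forward to $\omega$. This is why its constant term is zero.

Following Szegő, let $S$ be the outer function in $|w|>1$ with $|S|^2=e^{b|\Psi|^2}$ a.e. on the circle and $S(\infty)>0$. Then $S^{\pm1}$ are bounded and $S(\infty)^2=e^{bV}$.

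### Step 1: coordinates on $\mathcal X$

We use the variable $\psi=e^{-b|z|^2/2}\bar\varphi$. This conjugate-linear substitution, made in the norm and in all forms, preserves eigenvalues and nondegeneracy. Write $\psi(F)$ for the action of the distribution $\psi$ on $F$. Then
$$\mathfrak a[\psi]=\sum_{n\ge0}\gamma_n^2\,|\psi(\partial_b^qz^n)|^2,\qquad\gamma_n^2=\frac{b^{n+1-q}}{\pi\,q!\,n!}.\tag{5.1}$$

Let $O=K\cup\Psi(\{1<|w|<2\})$. Let $\mathcal A$ be the space of functions that are holomorphic in $\Omega$, vanish at infinity, and lie in $L^2(O\setminus K)$, with the norm of that space. The Cauchy transform $\mathcal C\psi=\psi*\frac1z$ gives an isomorphism
$$\mathcal X\to L^2(K)\oplus\mathcal A,$$
with inverse $\pi^{-1}\bar\partial$. Modulo a compact form,
$$\|\psi\|^2\equiv\frac1{4\pi^2}\int_O|\mathcal C\psi|^2e^{b|z|^2}.\tag{5.2}$$
Indeed, near $K$ both sides are given by pseudodifferential operators of order $-2$ with principal symbol $e^{b|z|^2}|\xi|^{-2}$. Their difference has order $-3$, so it defines a compact form on $\mathcal X$.

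For $h\in\mathcal A$, expand
$$S(w)\,h(\Psi(w))\,\Psi'(w)=\sum_{j\ge0}y_jw^{-j-1}.$$
Set
$$Jh=(\kappa_jy_j)_{j\ge0},\qquad\kappa_j^2=\frac1{4\pi^2}\int_{1<|w|<2}|w|^{-2j-2}\sim\frac1{4\pi j}.$$
Then $J:\mathcal A\to\ell^2$ is an isomorphism.

The contribution of $O\setminus K$ to the right side of (5.2) is $\langle TJh,Jh\rangle$, with $h=\mathcal C\psi|_\Omega$. Here $T$ is the matrix of multiplication by $\varrho=e^{b|\Psi|^2}|S|^{-2}$ in the normalized functions $w^{-j-1}$ on the annulus.

The function $\varrho$ is bounded above and below by positive constants, so $T$ is invertible. Also $\varrho\to1$ radially a.e. By dominated convergence, the circle means of $|\varrho-1|^2$ tend to $0$ as $|w|\downarrow1$. Since the normalized functions $w^{-j-1}$ concentrate at $|w|=1$, we obtain
$$(T-1)e_j\to0,\qquad\text{and hence}\qquad(T^{-1}-1)e_j\to0.\tag{5.3}$$

### Step 2: the moment map

For a polynomial $f$ and $h\in\mathcal A$, put $(h\,|\,f)=\frac1{2\pi i}\oint hf\,dz$, integrated over a large circle. Thus $(\mathcal C\psi\,|\,f)=\psi(f)$.

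Let $If$ be the primitive of $f$ with $\int If\,d\omega=0$. Let $I'h$ be the primitive of $(h\,|\,1)\,\mathcal C\omega-h$ in $\Omega$ that vanishes at infinity. It exists because the integrand is $O(z^{-2})$ and $\Omega\cup\{\infty\}$ is simply connected. Integration by parts gives
$$(I'h\,|\,f)=(h\,|\,If).$$

Under (R), the operator $I'$ is compact on $\mathcal A$. To see this, note that (R) is local near $\partial\Omega$, so it holds for $O\setminus K$. It gives Poincaré's inequality there, which extends by truncation to all functions with square-integrable gradient. Since $\omega\in\mathcal X$, we have $\|(I'h)'\|_{\mathcal A}\le C\|h\|_{\mathcal A}$. Integrating from infinity bounds $I'h$ by $C\|h\|_{\mathcal A}$ on a fixed small disc in $O\setminus K$. So $I'$ is bounded from $\mathcal A$ to $H^1(O\setminus K)$, and (R) gives compactness.

Define
$$\tilde h=\sum_{i=0}^q\binom qi(-b)^i(I')^i\big(\mathcal C(\bar z^i\psi)|_\Omega\big),$$
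so that $(\tilde h\,|\,f)=\psi(\partial_b^qI^qf)$. Then put
$$\hat Y\psi=\Big(\big(b^{i-q}\psi(\partial_b^qz^i)\big)_{0\le i<q},\ \tilde h\Big)\in\mathbb C^q\oplus\mathcal A,\qquad Y=(1\oplus J)\hat Y.\tag{5.4}$$
We identify $\mathbb C^q\oplus\ell^2$ with $\ell^2$, so the $j$-th coordinate of $J\tilde h$ has index $q+j$.

The polynomials $z^i$ ($i<q$) and $I^qz^k$ span all polynomials. Hence $\ker Y=\mathcal N$. The map $\psi\mapsto\tilde h-\mathcal C\psi|_\Omega$ is compact, so Step 1 gives
$$YY^*=(1\oplus T^{-1})+\text{compact}.\tag{5.5}$$
For $q=0$ the operator $I'$ does not occur, and $Y$ is surjective.

### Step 3: a triangular factorization

Let $y_j$ be the coefficients associated with $\tilde h$. Writing $[w^j]$ for a Laurent coefficient, we have
$$(\tilde h\,|\,z^k)=\sum_{j\le k}y_j\,[w^j](\Psi^k/S).$$
Moreover, $z^{k+q}-\frac{(k+q)!}{k!}I^qz^k$ is a polynomial of degree less than $q$. Its coefficients are $O(C^k)$, because its derivatives of order less than $q$ have the same $\omega$-means as those of $z^{k+q}$.

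Put
$$\theta_k=\gamma_{k+q}\frac{(k+q)!}{k!},\qquad d_{k+q}=\frac{\theta_kc^k}{\kappa_kS(\infty)},\qquad d_i=\gamma_ib^{q-i}\quad(i<q).$$
Then
$$d_n^2\sim\frac{b^{n+1-q}}{\pi q!\,n!}\;n^{2q}\cdot4\pi n\cdot c^{2(n-q)}e^{-bV}=\tau_n^q.\tag{5.6}$$

With $D=\operatorname{diag}(d_n)$, formula (5.1) becomes
$$\mathfrak a[\psi]=\|LDY\psi\|^2 .$$
Here $L$ is lower triangular with unit diagonal. Its first $q$ columns lie in $\ell^2$, since their entries are $O(\gamma_nC^n)$. Its other entries are, for $0\le r\le k$,
$$L_{q+k,\,q+k-r}=\frac{\theta_k}{\theta_{k-r}}\Big(\frac kb\Big)^{r/2}[t^r]G_k(t),$$
where
$$G_k(t)=\Big(\frac{\Psi(w)}{cw}\Big)^k\frac{S(\infty)}{S(w)},\qquad\frac1w=ct\sqrt{\frac bk}.$$

Since $\Psi$ has no constant term,
$$G_k(t)\to a(t):=\exp(bcc_1t^2)=\sum_r a_rt^r$$
locally uniformly in $\mathbb C$. Also
$$\frac{\theta_k}{\theta_{k-1}}=\frac{\sqrt{b(k+q)}}k,\qquad\frac{k!}{(k-r)!}\ge\Big(\frac ke\Big)^r.$$
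Thus the factor in front of $[t^r]G_k$ is at most $((q+1)e)^{r/2}$, and it tends to $1$ for fixed $r$. Cauchy's estimate on a large fixed circle gives, for large $k$,
$$|L_{q+k,\,q+k-r}|\le C2^{-r},\qquad\text{and}\qquad L_{q+k,\,q+k-r}\to a_r\quad(k\to\infty).$$

Summing over diagonals shows that $L=T_a+\text{compact}$, where $T_a$ is the lower triangular Toeplitz operator with symbol $a$. The operator $T_a$ has inverse $T_{1/a}$, and $L$ is injective. By the Fredholm alternative, $L$ is invertible.

### Step 4: the factor $L$ does not affect the asymptotics

Let $M=T_a^*$ and $R=LM^{-1}$. Since $a$ is continuous on the circle, $T_a^*T_a-T_aT_a^*$ is compact. Hence $R^*R-1$ is compact.

The upper triangular matrix $Z=D^{-1}MD$ has entries $\bar a_rd_{n+r}/d_n$. The ratios $d_{n+r}/d_n$ are uniformly bounded and tend to zero for each $r\ge1$. Since $\sum|a_r|<\infty$, the operator $Z-1$ is compact. The same argument bounds its inverse $D^{-1}M^{-1}D$. Finally,
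$$LDY=RD\,(ZY).$$

Put $Y_1=(ZYY^*Z^*)^{1/2}$. Then $\mu_n=s_n(RDY_1)^2$. By (5.3) and (5.5), $Y_1$ is Fredholm and $(Y_1^2-1)e_n\to0$.

If $Y$ is surjective, $Y_1$ is invertible, and Lemma 8 applies. In general it applies after adding to $Y_1$ the finite-rank projection onto $\ker Y_1$. Together with (5.6), this proves the following.

**Proposition 9.** Let $K=\hat K$ be connected, and assume (R) if $q\ge1$. Then $\mu_n=n^{O(1)}\tau_n^q$. If $\hat Y$ is surjective, in particular if $q=0$, then $\mu_n\sim\tau_n^q$.

*Proof of Theorem 2.* By Lemma 4(b), $\lambda^0_{n+1-\sigma}-B\sim\mu_n(K)$. Proposition 7 gives the lower bound. The form $\mathcal E$ increases with the obstacle, and $K$ and $\hat K$ have the same $c$ and $V$. If $\hat K$ is connected, Proposition 9 therefore gives $\mu_n(K)\le\mu_n(\hat K)\sim\tau_n^0$. ∎

## 6. Proof of Theorem 3

The Dirichlet operator on the bounded open set $\hat K\setminus K$ has compact resolvent. Replacing $K$ by $\hat K$ therefore only shifts the numbering in the tail of each cluster. So assume $K=\hat K$.

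Part (a) follows from Proposition 9 and Lemma 4(a). For (b), by Proposition 9 and Lemma 4(b), it suffices to prove the following for all $b$ outside a set that is finite in bounded intervals:

> $(*)$ $\hat Y$ is surjective, and $\mathfrak e_0$ is nondegenerate on $\ker\hat Y$.

We keep the variable $\psi$, but now give $\mathcal X$ the $H^{-1}$ norm of $\psi$, which does not depend on $b$. Let $E_b$ be the operator of $\mathfrak e_0$, write $\hat Y=\hat Y_b$, and set
$$\mathcal G_b=\begin{pmatrix}E_b&\hat Y_b^*\\\hat Y_b&0\end{pmatrix}\quad\text{on }\mathcal X\oplus(\mathbb C^q\oplus\mathcal A).$$

**Invertibility of $\mathcal G_b$ implies $(*)$.** Surjectivity of $\hat Y_b$ is immediate. Suppose that $\psi\in\ker\hat Y_b$ and $E_b\psi\perp\ker\hat Y_b$. Then $E_b\psi=-\hat Y_b^*\xi$ for some $\xi$. So $(\psi,\xi)\in\ker\mathcal G_b$, and $\psi=0$.

**$\mathcal G_b$ is Fredholm for every $b>0$.** The operator $E_b$ is a compact perturbation of a coercive operator $E'$. The Schur complement $-\hat Y_bE'^{-1}\hat Y_b^*$ is Fredholm, because $\hat Y_b$ has closed range of finite codimension by (5.5).

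**Dependence of $\hat Y_b$ on $b$.** By (5.4), $\hat Y_b$ is a polynomial in $b$. At $b=0$ its components are nonzero multiples of $\psi(\bar z^q),\dots,\psi(\bar z)$, followed by $\mathcal C\psi|_\Omega$.

Take $\psi=\pi^{-1}\bar\partial h$ with $h\in L^2(K)$. Then the last component vanishes, and
$$\psi(\bar z^j)=-\frac j\pi\int_Kh\,\bar z^{j-1}.$$
Since $K$ has positive area, these $q$ functionals of $h$ are linearly independent. Hence $\hat Y_0$ is surjective, and so is $\hat Y_b$ for small $b$.

**Dependence of $E_b$ on $b$.** The resolvent of $X_0$ has the classical kernel (see, e.g., [BBM, §2])
$$\frac1{4\pi}e^{-ib\,x\wedge y}e^{-t/2}\,\Gamma(a)U(a,1,t),\qquad t=b|x-y|^2,\quad a=\frac{B-\lambda}{2B}.$$
By [DLMF, 13.2.9],
$$\Gamma(a)U(a,1,t)=-\sum_{k\ge0}\frac{(a)_kt^k}{k!^2}\Big(\log t+\frac{\Gamma'}\Gamma(a+k)-2\frac{\Gamma'}\Gamma(1+k)\Big).$$
The form $\mathfrak e_0$ corresponds to the constant Laurent coefficient at $a=-q$, that is, to the mean over a small circle around $-q$. In the variable $\psi$, its kernel therefore has the form
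$$k_b(x,y)\log(b|x-y|^2)+l_b(x,y).$$
Here $k_b$ and $l_b$ are entire in $(b,x,y)$, $k_0=-1/(4\pi)$, and $l_0$ is constant.

The kernel $\log|x-y|$ defines a bounded form on $\mathcal X$. So does its product with a smooth function, with norm controlled by finitely many derivatives of that function. (Cut the function off and expand it in a Fourier series.) Consequently $E_b$ extends analytically to $\operatorname{Re}b>0$. As $b\downarrow0$,
$$\langle E_b\psi,\psi\rangle=\mathfrak l[\psi]+\Big(\frac1{4\pi}\log\frac1b+l_0\Big)|\psi(1)|^2+O(b|\log b|)\,\|\psi\|_{H^{-1}}^2,$$
where $\mathfrak l$ is the form with kernel $-\frac1{2\pi}\log|x-y|$.

If $\psi(1)=0$, then $\mathfrak l[\psi]=\|\psi\|^2_{\dot H^{-1}}\ge\|\psi\|_{H^{-1}}^2$. Decompose a general $\psi$ as $\psi_0+\psi(1)\omega$ with $\psi_0(1)=0$. The large coefficient of $|\psi(1)|^2$ absorbs the remaining terms, so $E_b$ is coercive for small $b$.

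**Conclusion.** For all small $b>0$, $E_b$ is coercive and $\hat Y_b$ is surjective, so $\mathcal G_b$ is invertible. Apply the analytic Fredholm theorem in a connected complex neighbourhood of $(0,\infty)$ on which $\mathcal G_b$ is Fredholm. The values of $b>0$ at which $\mathcal G_b$ is not invertible then have no accumulation point in $[0,\infty)$. Let $Z_q(K)$ be the corresponding set of values $B=2b$. Outside it $(*)$ holds, which proves (b). ∎
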